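\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\bR}{\overline{R}}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}

\title[Triharmonic isoparametric surfaces in BCV-spaces]
{A short proof of the classification of triharmonic isoparametric surfaces in BCV-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montaldo, Oniciuc and Ratto showed that the proper triharmonic isoparametric surfaces of a
Bianchi-Cartan-Vranceanu space of nonconstant curvature are certain Hopf cylinders. We give a
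short proof which does not use the classification of isoparametric surfaces. Its main point is
that, on a CMC surface with constant nonzero angle function, one tangential component of the
$3$-tension field is a multiple of a sum of squares. In the last section we also recover
their theorems on polyharmonic Hopf cylinders.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:M\to\overline M$ be a smooth map between Riemannian manifolds, with tension field
$\tau=\trace\nabla d\varphi$. We write $\bn$ for the connection of $\overline M$ and for its
pull-back, $\bD=-\trace\bn^2$ for the rough Laplacian, and
$\bR(X,Y)=[\bn_X,\bn_Y]-\bn_{[X,Y]}$. For $r\geq2$, the map $\varphi$ is \emph{$r$-harmonic} if it
is a critical point of the $r$-energy, which is
\[
\frac12\int_M|\bD^{s-1}\tau|^2\,dV\quad(r=2s),\qquad
\frac12\int_M|\bn\,\bD^{s-1}\tau|^2\,dV\quad(r=2s+1).
\]
The Euler-Lagrange equation is $\tau_r=0$. Maeta's formulas \cite{Maeta} for even and odd $r$
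can be written together as
\begin{equation}\label{tau-r}
\tau_r=\bD^{r-1}\tau-\sum_i\bR(\bD^{r-2}\tau,e_i)e_i
-\sum_{\substack{j+k=r-3\\ j,k\geq0}}\ \sum_i\bR(\bn_{e_i}\bD^j\tau,\bD^k\tau)e_i\,,
\end{equation}
where $\{e_i\}$ is a local orthonormal frame of $M$ and $d\varphi$ is omitted. A submanifold is
$r$-harmonic (\emph{biharmonic} for $r=2$, \emph{triharmonic} for $r=3$) if its isometric
immersion is so. Minimal submanifolds solve $\tau_r=0$, and the other solutions are called
\emph{proper}.

Our ambient manifolds are the Bianchi-Cartan-Vranceanu spaces (BCV-spaces)
\[
M^3_{m,\ell}=\Big(\{(x,y,z)\in\R^3:\lambda>0\},\
\frac{dx^2+dy^2}{\lambda^2}+\Big[dz+\frac\ell2\,\frac{y\,dx-x\,dy}{\lambda}\Big]^2\Big),
\qquad\lambda=1+m(x^2+y^2).
\]
For $4m\neq\ell^2$ they are the local models of the homogeneous $3$-manifolds with a
$4$-dimensional isometry group. The projection $\pi(x,y,z)=(x,y)$ is a Riemannian submersion
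onto a surface of curvature $4m$, and the unit Killing field $E_3=\partial_z$ is tangent to its
fibres. The preimage of a curve under $\pi$ is a \emph{Hopf cylinder}.

Biharmonic surfaces with constant mean curvature (CMC) in these spaces were classified by Ou and
Wang \cite{OW}. In that problem the tangential part of the equation already forces a non-minimal
CMC surface to be a Hopf cylinder when $4m\neq\ell^2$; see Montaldo, Onnis and Passamani
\cite[Proposition 4.3]{MOP}. Montaldo, Oniciuc and Ratto \cite{MOR} then classified the
triharmonic isoparametric surfaces. They compute the whole $3$-tension field of an arbitrary CMC
surface and invoke the list of isoparametric surfaces due to Dom\'inguez-V\'azquez and Manzano
\cite{DM}. To rule out the parabolic helicoids on that list, they evaluate $\tau_3$ in a
half-space model and analyse a polynomial system.

Our purpose is to replace all of this by a sign argument. As in the biharmonic case, we test the
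equation against the tangential part $T$ of $E_3$. The hardest term in \cite{MOR} is the rough
Laplacian of a multiple of $T$. We never compute it, because
$\ip{\bD T}{T}=|\bn T|^2$ when $|T|$ is constant. Besides textbook Riemannian geometry, we use
only \eqref{tau-r} and the two structure equations \eqref{Killing}, \eqref{curvature} of the
ambient space.

The results are stated in Section~\ref{sec-results}, and the formulas we need are derived in
Section~\ref{sec-prelim}. Sections~\ref{sec-angle} and \ref{sec-main} contain the proofs.
Section~\ref{sec-Hopf}, which is not needed for the main theorem, treats the two remaining
theorems of \cite{MOR}.

\section{Statement of the results}\label{sec-results}

All surfaces are immersed and connected. For a surface $\Sigma$ in $M^3_{m,\ell}$ with unit normal
$\eta$ and shape operator $A=-\bn\eta$, we set
\[
b=\frac\ell2\,,\qquad\delta=4m-\ell^2,\qquad h=\trace A,\qquad
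\nu=\ip{E_3}{\eta},\qquad T=E_3-\nu\eta\,.
\]
Thus $\tau=h\eta$ and $|T|^2=1-\nu^2$. We call $\nu$ the \emph{angle function}. It vanishes
identically exactly when $\Sigma$ is locally a Hopf cylinder, and in that case $\kappa_g$ denotes
the geodesic curvature of the base curve.

The first two statements deal with CMC surfaces whose angle function is constant. The case
$\nu=0$ is known from \cite[Theorems 2.2 and 6.1]{MOR}.

\begin{theorem}\label{Th-cylinder}
A CMC Hopf cylinder in $M^3_{m,\ell}$ is proper triharmonic if and only if $4m>\ell^2$ and
$\kappa_g^2=2(4m-\ell^2)$.
\end{theorem}

The case $\nu\neq0$ is the key step.

\begin{theorem}\label{Th-sign}
Let $\Sigma$ be a surface in $M^3_{m,\ell}$ on which $h$ and $\nu$ are nonzero constants. Then
$\delta<0$, $T\neq0$ and
\begin{equation}\label{key}
\ip{\tau_3}{T}=h\,\delta\,\nu\,\Big(|\nabla T|^2+\big(2|A|^2+h^2+|\delta|\,\nu^2\big)|T|^2\Big).
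\end{equation}
In particular, $\Sigma$ is not triharmonic.
\end{theorem}

A surface is \emph{isoparametric} if every point has a neighbourhood whose parallel surfaces at
all sufficiently small distances, including zero, are CMC. The main theorem is the following
classification \cite[Theorem 2.6]{MOR}, which we state together with its converse.

\begin{theorem}\label{Th-main}
Let $4m\neq\ell^2$. An isoparametric surface in $M^3_{m,\ell}$ is proper triharmonic if and only
if $4m>\ell^2$ and the surface is an open part of a Hopf cylinder with $\kappa_g^2=2(4m-\ell^2)$.
\end{theorem}

\section{Preliminaries}\label{sec-prelim}

We orient $M^3_{m,\ell}$ by the coordinates $(x,y,z)$ and denote the cross product by $\times$.
We take two facts from Daniel \cite{Daniel}. The first is
\begin{equation}\label{Killing}
\bn_XE_3=b\,X\times E_3\,.
\end{equation}
The second is that, for an orthonormal frame $\{E_1,E_2,E_3\}$, the curvature operator is diagonal
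in the basis $E_2\wedge E_3$, $E_3\wedge E_1$, $E_1\wedge E_2$, with sectional curvatures $b^2$,
$b^2$, $b^2+\delta$. Equivalently,
\begin{equation}\label{curvature}
\bR(X,Y)Z=b^2\big(\ip YZX-\ip XZY\big)+\delta\,\ip{X\times Y}{E_3}\,Z\times E_3\,.
\end{equation}

Let $\nabla$ be the connection of a surface $\Sigma$, and let $JX=\eta\times X$ be the rotation by
a right angle on $T\Sigma$, which is parallel. For tangent $X$ we have
\begin{equation}\label{cross}
X\times E_3=\ip{JX}{T}\eta-\nu JX\,.
\end{equation}
Hence the tangential and normal parts of \eqref{Killing}, with $E_3=T+\nu\eta$, give
\begin{equation}\label{structure}
\nabla_XT=\nu\,(AX-bJX)\,,\qquad\grad\nu=-AT-bJT\,.
\end{equation}
Next, put
\[
\cR(V)=\sum_i\bR(V,e_i)e_i\,,\qquad S=\sum_i\bR(Ae_i,\eta)e_i\,,\qquad
\Div A=\sum_i(\nabla_{e_i}A)e_i\,.
\]
Since $\bn_{e_i}\tau=e_i(h)\eta-hAe_i$, formula \eqref{tau-r} becomes
\begin{equation}\label{tau-3}
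\tau_3=\bD^2\tau-\cR(\bD\tau)+h^2S\,.
\end{equation}

\begin{lemma}\label{Lemma-basic}
On any surface, for tangent $X$ and with $W=hT-AT$,
\begin{align}
\cR(\eta)&=(2b^2+\delta|T|^2)\eta-\delta\nu T\,,\label{R-eta}\\
\cR(X)&=(b^2+\delta\nu^2)X-\delta\nu\ip XT\eta\,,\label{R-X}\\
S&=-\big(b^2h+\delta\ip WT\big)\eta+\delta\nu W\,.\label{S}
\end{align}
If $h$ is constant, then
\begin{equation}\label{Delta-eta}
\Div A=\delta\nu T\,,\qquad\bD\eta=|A|^2\eta+\delta\nu T\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\ip{Ae_i\times\eta}{E_3}=\ip{e_i}{AJT}$, so \eqref{curvature} gives
$S=-b^2h\eta+\delta\,(AJT)\times E_3$. Now \eqref{S} follows from \eqref{cross} and the identity
$-JAJ=hI-A$, which is clear in an eigenbasis of $A$. This computation applies to any symmetric
endomorphism in place of $A$. For the identity it computes $-\cR(\eta)$ and gives \eqref{R-eta}.

The tangential part of $\cR(X)$ is $X$ times the ambient sectional curvature of $T\Sigma$, which is
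$b^2+\delta\nu^2$ by \eqref{curvature}. Its normal part follows from \eqref{R-eta}, because $\cR$
is symmetric. This proves \eqref{R-X}.

Finally, the traced Codazzi equation reads $\Div A=\grad h-\cR(\eta)^\top$, and differentiating
$\bn\eta=-A$ gives $\bD\eta=|A|^2\eta+\Div A$.
\end{proof}

\section{Proof of Theorems \ref{Th-cylinder} and \ref{Th-sign}}\label{sec-angle}

In both theorems $\nu$ is constant, so by \eqref{structure}
\begin{equation}\label{AT}
AT=-bJT\,,\qquad\text{and therefore}\qquad\ip WT=h|T|^2 .
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{Th-cylinder}}]
On a Hopf cylinder $\nu=0$ and $T=E_3$. With $X=-JE_3$, \eqref{AT} gives
\begin{equation}\label{A-Hopf}
AE_3=bX\,,\qquad AX=hX+bE_3\,,\qquad|A|^2=h^2+2b^2 .
\end{equation}
The fields $X$ and $\eta$ are the horizontal lifts of a unit tangent and a unit normal of the base
curve, so $h=\ip{\bn_XX}{\eta}=\pm\kappa_g$. For constant $h$, Lemma~\ref{Lemma-basic} yields
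\begin{equation}\label{Hopf-data}
\bD\eta=|A|^2\eta\,,\qquad\cR(\eta)=(2b^2+\delta)\eta\,,\qquad S=-(b^2+\delta)h\eta\,.
\end{equation}
Substituting in \eqref{tau-3}, we obtain
\[
\tau_3=h\big(|A|^4-(2b^2+\delta)|A|^2-(b^2+\delta)h^2\big)\eta=h\,(h^2+b^2)(h^2-2\delta)\,\eta\,.
\]
For $h\neq0$ this vanishes if and only if $h^2=2\delta$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Th-sign}}]
By \eqref{structure}, \eqref{Delta-eta} and $\trace(AJ)=0$,
\[
\Div(AT)=\delta\nu|T|^2+\nu|A|^2,\qquad\Div(JT)=2b\nu\,.
\]
Taking the divergence of $AT+bJT=0$ and dividing by $\nu$, we get
\[
|A|^2+2b^2=-\delta\,|T|^2 .
\]
The left-hand side is positive because $h\neq0$. Hence $\delta<0$ and $T\neq0$. Moreover $|A|^2$ is
constant, since $|T|^2=1-\nu^2$ is.

The constancy of $|T|$, the Gauss formula and \eqref{AT} give
\[
\ip{\bD T}{T}=|\bn T|^2=|\nabla T|^2+|AT|^2=|\nabla T|^2+b^2|T|^2 .
\]
Both coefficients in $\bD\eta=|A|^2\eta+\delta\nu T$ are constant, so
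$\bD^2\eta=|A|^2\,\bD\eta+\delta\nu\,\bD T$. Using Lemma~\ref{Lemma-basic} and \eqref{AT}, we find
that the three terms of \eqref{tau-3} contribute
\begin{align*}
\ip{\bD^2\tau}{T}&=h\delta\nu\,\big(|A|^2|T|^2+|\nabla T|^2+b^2|T|^2\big),\\
-\ip{\cR(\bD\tau)}{T}&=h\delta\nu\,\big(|A|^2-b^2-\delta\nu^2\big)|T|^2,\\
h^2\ip ST&=h\delta\nu\cdot h^2|T|^2 .
\end{align*}
Their sum is \eqref{key}.
\end{proof}

\begin{remark}
The choice of the component matters. If $\ell=0$, then $E_3$ is parallel, and so
$\ip{\tau_3}{E_3}=\Delta^2(h\nu)=0$ on these surfaces. The February 2023 preprint \cite{MOR}
records a nonzero value for this vertical component on parabolic helicoids (through the quantity
called $T3$ there), and uses it to exclude the case $\ell=0$. That step therefore needs a
correction, which \eqref{key} supplies. The statement of the theorem is not affected.
\end{remark}

\section{Proof of Theorem \ref{Th-main}}\label{sec-main}

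It only remains to know that the angle function is constant. This is a result of
Dom\'inguez-V\'azquez and Manzano \cite[Section 4]{DM}, and a reader who grants it can skip the
next lemma. We include a brief proof of the non-minimal case, which is all we need. The frame and
the Jacobi system are those of \cite{DM}. The idea of working with the Jacobi determinant itself
has been used in products of space forms, for instance in \cite{GMY,CLY}.

\begin{lemma}\label{Lemma-angle}
If $\delta\neq0$, then $\nu$ is constant on every non-minimal isoparametric surface.
\end{lemma}

\begin{proof}
We work on a connected open set $\mathcal U$ on which, for small $|t|$, the map
$\Phi_t(p)=\exp_p(t\eta)$ is an immersion whose shape operator has constant trace $h_t$. By the
first variation of area, the Jacobian $D(t)$ of $\Phi_t$ at $p$ satisfies $D'=-h_tD$ and $D(0)=1$.
So \emph{the function $D$ does not depend on $p$}, and $D'(0)=-h\neq0$.

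Fix $p\in\mathcal U$ with $\nu^2<1$, where $\nu=\nu(p)$, and let $N$ be the velocity of the geodesic
$t\mapsto\Phi_t(p)$. By \eqref{Killing}, $\ip{N}{E_3}=\nu$ for all $t$, and the orthonormal frame
\[
U_1=\frac{E_3-\nu N}{\sqrt{1-\nu^2}}\,,\qquad U_2=N\times U_1
\]
of $N^\perp$ satisfies $U_1'=bU_2$ and $U_2'=-bU_1$. By \eqref{curvature},
\[
\bR(Y,N)N=b^2Y+\delta(1-\nu^2)\ip{Y}{U_2}U_2\qquad\text{for }Y\perp N .
\]
Write the two Jacobi fields $d\Phi_t(U_j(0))$ as $x_jU_1+y_jU_2$, and put $x=(x_1,x_2)$,
$y=(y_1,y_2)$. Then $D=x\wedge y$, where $\wedge$ is the determinant on $\R^2$, and the Jacobi
equation reads
\[
x''=\ell y'\,,\qquad y''=-\ell x'-\delta(1-\nu^2)y\,.
\]
Thus, for a constant vector $c$ and with $\mu=\ell^2+\delta(1-\nu^2)$,
\[
x'=c+\ell y\,,\qquad y''=-\mu y-\ell c\,.
\]
Differentiating $D$ three times, we find
\begin{align*}
D'&=c\wedge y+x\wedge y',\\
D''+\mu D&=(2c+\ell y)\wedge y'+\ell\,c\wedge x\,,\\
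D'''+\mu D'&=2(\ell^2-\mu)\,c\wedge y\,.
\end{align*}
Since $(c\wedge y)''=-\mu\,c\wedge y$, it follows that
\[
\Big(\frac{d^2}{dt^2}+\mu\Big)^2D'=0\,.
\]
The polynomials $(\zeta^2+\mu)^2$ for two different values of $\mu$ are coprime, so the nonzero
function $D'$ solves this equation for at most one $\mu$. As $\delta\neq0$, the function $\nu^2$
takes at most one value other than $1$ on $\mathcal U$. By continuity $\nu$ is constant on
$\mathcal U$, and hence on the whole surface.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Th-main}}]
Let $\Sigma$ be isoparametric and proper triharmonic. Then $h$ is a nonzero constant, $\nu$ is
constant by Lemma~\ref{Lemma-angle}, and $\nu=0$ by Theorem~\ref{Th-sign}. So $E_3$ is tangent to
$\Sigma$, which is therefore an open part of a Hopf cylinder over a curve of constant geodesic
curvature $\pm h$. Theorem~\ref{Th-cylinder} now gives the stated conditions, and also the converse.
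\end{proof}

\section{Further results on Hopf cylinders}\label{sec-Hopf}

For completeness we deduce from the same formulas the two other theorems of \cite{MOR}, numbered
6.1 and 2.1 there. For the first one the argument is essentially the original.

\begin{theorem}
Let $r\geq2$. A non-minimal CMC Hopf cylinder in $M^3_{m,\ell}$ is $r$-harmonic if and only if
\begin{equation}\label{r-condition}
\kappa_g^4+\Big(\frac{3r\ell^2}{4}-4m(r-1)\Big)\kappa_g^2-\frac{\ell^2}{2}(4m-\ell^2)=0\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $a=|A|^2=h^2+2b^2>0$. By \eqref{Hopf-data}, $\bD^j\tau=ha^j\eta$ for all $j$. Each of the $r-2$
pairs $(j,k)$ in \eqref{tau-r} therefore contributes $h^2a^{r-3}S$, and
\[
\tau_r=h\,a^{r-3}\big(a^2-(2b^2+\delta)a-(r-2)(b^2+\delta)h^2\big)\eta\,.
\]
The expression in parentheses equals the left-hand side of \eqref{r-condition}.
\end{proof}

In \cite{MOR} the next theorem is proved separately for $\ell\neq0$ and $\ell=0$. We treat all
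$m,\ell$ at once by the double integration which Montaldo and P\'ampano \cite[Section 3]{MP}
applied to triharmonic curves. Only one coefficient of the resulting equation is needed.

\begin{theorem}
Every triharmonic Hopf cylinder in $M^3_{m,\ell}$ is CMC.
\end{theorem}

\begin{proof}
The relations \eqref{A-Hopf} and $h=\pm\kappa_g$ hold on any Hopf cylinder, and by
\eqref{structure} the frame $\{X,E_3\}$ is parallel for $\nabla$. Let a prime denote the derivative
along $X$. For functions $u,v,w$ which are constant on the fibres, the Gauss and Weingarten
formulas give
\begin{align*}
\bD(uX+vE_3+w\eta)={}&\big(-u''+(h^2+b^2)u+bhv+2hw'+h'w\big)X\\
&+\big(-v''+b^2v+bhu+2bw'\big)E_3\\
&+\big(-w''+(h^2+2b^2)w-2hu'-h'u-2bv'\big)\eta\,.
\end{align*}
In particular $\bD\tau$ has components $u=3hh'$, $v=2bh'$, $w=-h''+h^3+2b^2h$. By
Lemma~\ref{Lemma-basic}, $\cR(\bD\tau)=b^2(uX+vE_3)+(2b^2+\delta)w\eta$ and $S=-(b^2+\delta)h\eta$.
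So the components of $\tau_3=0$ along $X$ and $\eta$ are
\begin{gather}
5hh'''+10h'h''=10h^3h'+8b^2hh',\label{ode-1}\\
h^{(4)}-10h^2h''-15h(h')^2+(\delta-6b^2)h''+h(h^2+b^2)(h^2-2\delta)=0\,.\label{ode-2}
\end{gather}

If $h$ is not constant, there is an interval on which $hh'\neq0$. After multiplication by $h$, the
left-hand side of \eqref{ode-1} is $5(h^2h'')'$. Two integrations give
\[
h''=F(h):=\tfrac25h^3+\tfrac8{15}b^2h+c_1h^{-2},\qquad
(h')^2=G(h):=\tfrac15h^4+\tfrac8{15}b^2h^2-2c_1h^{-1}+c_2
\]
with constants $c_1,c_2$, and consequently $h^{(4)}=F_{hh}\,G+F_h\,F$. Now \eqref{ode-2} says that
$h$ is a root of a Laurent polynomial with constant coefficients, in which the coefficient of $h^5$
is
\[
\tfrac{12}{25}+\tfrac{12}{25}-4-3+1\neq0\,.
\]
Thus $h$ takes finitely many values on the interval, which contradicts $h'\neq0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLY} J.~Chen, X.~Liu, W.~Yang,
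\emph{Isoparametric submanifolds in products of space forms}, arXiv:2609.37739.

\bibitem{Daniel} B.~Daniel,
\emph{Isometric immersions into $3$-dimensional homogeneous manifolds},
Comment. Math. Helv. \textbf{82} (2007), 87--131.

\bibitem{DM} M.~Dom\'inguez-V\'azquez, J.~M.~Manzano,
\emph{Isoparametric surfaces in $\mathbb E(\kappa,\tau)$-spaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 269--285.

\bibitem{GMY} D.~Gao, H.~Ma, Z.~Yao,
\emph{Isoparametric hypersurfaces in product spaces of space forms}, arXiv:2309.15387.

\bibitem{Maeta} S.~Maeta,
\emph{$k$-harmonic maps into a Riemannian manifold with constant sectional curvature},
Proc. Amer. Math. Soc. \textbf{140} (2012), 1835--1847.

\bibitem{MOR} S.~Montaldo, C.~Oniciuc, A.~Ratto,
\emph{Polyharmonic surfaces in $3$-dimensional homogeneous spaces}, arXiv:2302.06197.

\bibitem{MOP} S.~Montaldo, I.~I.~Onnis, A.~Passos Passamani,
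\emph{Biconservative surfaces in BCV-spaces}, arXiv:1609.04291.

\bibitem{MP} S.~Montaldo, A.~P\'ampano,
\emph{Triharmonic curves in $3$-dimensional homogeneous spaces}, arXiv:2008.10571.

\bibitem{OW} Y.-L.~Ou, Z.-P.~Wang,
\emph{Constant mean curvature and totally umbilical biharmonic surfaces in $3$-dimensional
geometries}, J. Geom. Phys. \textbf{61} (2011), 1845--1853.

\end{thebibliography}

\end{document}
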